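# Optimal propagation of partial randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higuchi, Hudelson, Simpson and Yokoyama proved that, for computable $f$, a strongly $f$-random sequence computable from a $Z$-random sequence is strongly $f$-random relative to $Z$. We extend this theorem to arbitrary $f$, with an explicit loss term. The loss vanishes when $f$ is lower semicomputable in $Z$. An exact series test shows that it is optimal in general. We also show that, for sequences not computing $\emptyset'$, the hypothesis of strong $f$-randomness in their theorem can be weakened to $f$-randomness. Finally, we settle the two conjectures of their paper. The conjectured non-extraction theorem is false, and the conjectured provability in $\mathsf{WKL}_0$ holds.

## 1. Introduction

### Notation

A *semimeasure* is a function $\nu:2^{<\omega}\to[0,\infty)$ with $\nu(\sigma)\ge\nu(\sigma0)+\nu(\sigma1)$. Let $M\le1$ be a universal lower semicomputable semimeasure, and let $\mathrm{KA}=-\log M$ be a priori complexity. Let $K$ be prefix-free complexity and put $m=2^{-K}$. Superscripts denote oracles, logarithms are binary, and $\mu$ is the fair-coin measure. "Random" means Martin-Löf random. Every string is a prefix of itself. For standard facts see [DH].

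For any $f:2^{<\omega}\to[-\infty,\infty]$, call $X\in2^\omega$

- *$f$-random* if $K(X{\restriction}n)\ge f(X{\restriction}n)-O(1)$;
- *strongly $f$-random* if $\mathrm{KA}(X{\restriction}n)\ge f(X{\restriction}n)-O(1)$.

Here $O(1)$ is independent of $n$. For computable $f$ these definitions agree with those by tests [HHSY, Theorems 2.6 and 2.8].

### Previous results

Miller and Yu [MY] proved that a random $X$ computable from a $Z$-random $Y$ is itself $Z$-random. The randomness preservation basis theorem [DHMN, RSl, SY] says that if $Y$ is random, then every nonempty $\Pi^0_1$ class in $2^\omega$ contains a $Z$ such that $Y$ is $Z$-random. The main theorem of [HHSY] extends these results to partial randomness.

**Theorem** ([HHSY, Theorems 4.5 and 4.7]). *Let $f$ be computable and $X$ strongly $f$-random. If $X\le_TY$ and $Y$ is $Z$-random, then $X$ is strongly $f$-random relative to $Z$. Hence $X$ is strongly $f$-random relative to some $Z$ of PA degree, and one such $Z$ works for countably many pairs $(X,f)$.*

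Simpson and Stephan [SS] determined when the second assertion can be combined with cone avoidance. Yokoyama [Y] proved a version of it for abstract computable premeasures. Both works keep the computability assumption.

The theorem fails for $f$-randomness [HHSY, §11], because $f$-randomness does not imply strong $f$-randomness [RSt].

### New results

Our first theorem removes the computability assumption. For a set $E$ of strings, let $r_E(\sigma)$ be the number of prefixes of $\sigma$ that belong to $E$.

**Theorem A (propagation).** *Let $X\le_TY$, where $Y$ is $Z$-random. Let $f$ be any function such that $X$ is strongly $f$-random. Let $E$ be a $Z$-c.e. set of strings outside which $f$ agrees with a function lower semicomputable in $Z$. Then*
$$\mathrm{KA}^Z(X{\restriction}n)\ \ge\ f(X{\restriction}n)-K^Z\big(r_E(X{\restriction}n)\big)-O(1).\tag{1}$$
*Given countably many sequences $X_i$, every nonempty $\Pi^0_1$ class contains a $Z$ for which (1) holds for every $X_i$ and all such $f$ and $E$. In particular, $Z$ can be chosen of PA degree.*

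The two extreme cases are as follows.

- With $E=\emptyset$, the theorem of [HHSY] holds with no loss for every $f$ that is lower semicomputable in $Z$.
- With $E=2^{<\omega}$, there is no condition on $f$. Taking $f=\mathrm{KA}$ gives
$$\mathrm{KA}^Z(X{\restriction}n)\ge \mathrm{KA}(X{\restriction}n)-K^Z(n)-O(1).$$

The loss is unavoidable even if we are free to choose the PA degree. Put
$$\delta^Z(\sigma)=\mathrm{KA}(\sigma)-\mathrm{KA}^Z(\sigma).$$

**Theorem B (optimality).** *There is a comeager class $\mathcal G\subseteq 2^\omega$, with a member computable from $\emptyset'$, such that the following hold for every $X\in\mathcal G$ and every $Z$ of PA degree.*

1. *If $h:\mathbb N\to[0,\infty]$ is upper semicomputable and $\sum_n2^{-h(n)}=\infty$, then $\limsup_n\big(\delta^Z(X{\restriction}n)-h(n)\big)=\infty$.*
2. *For every computable $F:\mathbb N\to\mathbb N$, there are infinitely many $n$ with $\mathrm{KA}(X{\restriction}n)\ge F(\lceil \mathrm{KA}^Z(X{\restriction}n)\rceil)$.*

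*A logarithmic loss also occurs for a sequence of effective dimension one:*

3. *There is an $X$ with $\mathrm{KA}(X{\restriction}n)\ge n-O(n/\log n)$ such that, for every $Z$ of PA degree, $\delta^Z(X{\restriction}n)\ge\log n-4\log\log n-O(1)$ for infinitely many $n$.*

Theorems A and B together give an exact threshold, for exceptional sets as sparse as we like.

**Corollary (series test).** *Let $L\subseteq\mathbb N$ be infinite and computable, and put $\ell(n)=|L\cap[0,n]|$. Let $\mathcal F_L$ consist of the functions $f$ that agree with some computable function on all strings whose length is not in $L$. For upper semicomputable $h:\mathbb N\to[0,\infty)$, consider the inequality*
$$\mathrm{KA}^Z(X{\restriction}n)\ge f(X{\restriction}n)-h(\ell(n))-O(1).\tag{2}$$
*The following are equivalent.*

1. *$\sum_j2^{-h(j)}<\infty$.*
2. *Inequality (2) holds whenever $f\in\mathcal F_L$ and $X$ is strongly $f$-random and computable from a $Z$-random sequence.*
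3. *Whenever $f\in\mathcal F_L$ and $X$ is strongly $f$-random, (2) holds for some $Z$ of PA degree.*

Next we weaken the randomness hypothesis.

**Theorem C (dichotomy).** *Let $f$ be lower semicomputable.*

1. *Every $f$-random $X$ is strongly $f$-random or computes $\emptyset'$. Thus an $f$-random $X\not\ge_T\emptyset'$ that is computable from a $Z$-random sequence is strongly $f$-random relative to $Z$.*
2. *Every $f$-random sequence computes a strongly $f$-random sequence.*
3. *If $f(\sigma)=s|\sigma|$ with $s\in(0,1)$ rational, then the degrees containing an $f$-random sequence that is not strongly $f$-random are exactly the degrees $\ge\mathbf 0'$.*

It was conjectured in [HHSY, Remark 3.7], in particular for $f(\sigma)=|\sigma|/2$, that some $f$-random sequence computes no strongly $f$-random sequence. Part 2 refutes this for every computable $f$. The other conjecture of that paper, in Remark 6.8, is true.

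**Theorem D.** *$\mathsf{WKL}_0$ proves: if $Q\subseteq2^\omega$ is a nonempty $\Pi^0_1$ class and $X_1,X_2$ are random, then there is $Z\in Q$ relative to which both are random.*

## 2. Proof of Theorem A

As in [HHSY], we pull a test back along the reduction from $Y$ to $X$. Their proof first trims the preimages to prescribed measures computed from $f$. We instead select finite stages of the preimages, and group these by the number of exceptional prefixes seen so far.

Let $g$ be lower semicomputable in $Z$, with $f=g$ outside $E$. Since $\mathrm{KA}\ge0$, we may replace $f$ and $g$ by their positive parts. Fix a $Z$-computable enumeration $(E_t)$ of $E$. Fix $Z$-computable positive rationals $w_t(\sigma)$, nonincreasing in $t$, with limit $2^{-g(\sigma)}$.

Let $X=\Phi^Y$. Let $V_{\sigma,t}$ be the set of oracles on which $\Phi$ computes its first $|\sigma|$ bits within $t$ steps, with result $\sigma$. These sets are uniformly computable and clopen. They increase with $t$, decrease when $\sigma$ is extended, and are disjoint for incomparable strings.

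Put $\lambda_t(\sigma)=\mu(V_{\sigma,t})$. Then $\sup_t\lambda_t$ is a lower semicomputable semimeasure, so it is $O(M)$. Since $X$ is strongly $f$-random, there is a positive integer $C$ such that
$$\lambda_t(\rho)\le C\,2^{-f(\rho)}\qquad\text{for all }\rho\subset X\text{ and all }t.\tag{3}$$

For $k,j\in\mathbb N$, put
$$B_{k,j}(\sigma)=2^{-k}m^Z(j)M^Z(\sigma).$$
Call a pair $(\sigma,t)$ *$(k,j)$-active* if $r_{E_t}(\sigma)=j$ and the pair has one of the following types.

- **Type I:** $\sigma\in E_t$ and $\lambda_t(\sigma)<B_{k,j}(\sigma)$.
- **Type II:** $\sigma\notin E_t$, $\;Cw_t(\sigma)<B_{k,j}(\sigma)$, and $\lambda_t(\rho)\le Cw_t(\rho)$ for every $\rho\subseteq\sigma$ with $\rho\notin E_t$.

Being active is a $Z$-c.e. property, uniformly in $k$ and $j$.

**Claim.** *If $(\sigma,t)$ and $(\tau,u)$ are $(k,j)$-active of the same type and $\sigma\subseteq\tau$, then $\lambda_u(\sigma)<B_{k,j}(\sigma)$.*

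*Proof.* For either type, $\lambda_t(\sigma)<B_{k,j}(\sigma)$. This settles the case $u\le t$. Suppose $u>t$. Then
$$\{\rho\subseteq\sigma:\rho\in E_t\}\ \subseteq\ \{\rho\subseteq\tau:\rho\in E_u\}.$$
Both sets have $j$ elements, so they are equal.

For type I, $\tau$ belongs to the right-hand set and hence to the left-hand set. Thus $\tau=\sigma$, and the claim holds because $(\tau,u)$ is active.

For type II, $\sigma$ is not in the left-hand set, so $\sigma\notin E_u$. Using first that $(\tau,u)$ is active and then that $(\sigma,t)$ is active, we get
$$\lambda_u(\sigma)\le Cw_u(\sigma)\le Cw_t(\sigma)<B_{k,j}(\sigma).\qquad\square$$

Fix $k$, $j$ and a type. We bound the measure of the union of the sets $V_{\tau,u}$ over the corresponding active pairs. Let $P$ be the set of prefix-minimal strings occurring in these pairs, and fix $\sigma\in P$.

For each such pair $(\tau,u)$ with $\tau\supseteq\sigma$, we have $V_{\tau,u}\subseteq V_{\sigma,u}$. The sets $V_{\sigma,u}$ arising in this way are nested, and by the claim each has measure less than $B_{k,j}(\sigma)$. Their union therefore has measure at most $B_{k,j}(\sigma)$. Since $P$ is prefix-free, the whole union has measure at most
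$$\sum_{\sigma\in P}B_{k,j}(\sigma)\le2^{-k}m^Z(j).$$

Now let
$$W_k=\bigcup\{V_{\sigma,t}:(\sigma,t)\text{ is }(k,j)\text{-active for some }j\}.$$
These sets are uniformly $\Sigma^0_1$ in $Z$. Summing over $j$ and the two types gives $\mu(W_k)\le2^{1-k}$. Since $Y$ is $Z$-random, we can fix $k$ with $Y\notin W_k$.

Let $\sigma\subset X$ and $j=r_E(\sigma)$. For all large $t$, we have $Y\in V_{\sigma,t}$, and $E_t$ agrees with $E$ on the prefixes of $\sigma$. For these $t$, the pair $(\sigma,t)$ is not $(k,j)$-active.

If $\sigma\in E$, it follows that $B_{k,j}(\sigma)\le\lambda_t(\sigma)\le C2^{-f(\sigma)}$.

If $\sigma\notin E$, the last condition of type II holds by (3), since $2^{-f(\rho)}\le w_t(\rho)$ for $\rho\notin E$. Hence $B_{k,j}(\sigma)\le Cw_t(\sigma)$ for all large $t$. In the limit, again $B_{k,j}(\sigma)\le C2^{-f(\sigma)}$.

In both cases, taking logarithms gives
$$\mathrm{KA}^Z(\sigma)\ge f(\sigma)-K^Z(r_E(\sigma))-k-\log C.$$
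This proves (1).

For the last assertion we argue as in [HHSY]. By the Kučera–Gács theorem, some random $Y$ computes $\bigoplus_iX_i$. The randomness preservation basis theorem gives a $Z$ in the given class such that $Y$ is $Z$-random. The first assertion then applies to every $X_i$. ∎

## 3. Proof of Theorem B

We play finite games against the enumeration of $M$. The use of such games follows Gács [G]. The trade-off we exploit is of the rent-or-buy kind familiar from online algorithms; compare [Me].

### 3.1. Strategies

A *triple* $(\tau,a,b)$ consists of a string and two positive rationals. A *clause* is a nonempty finite set of triples whose strings are pairwise comparable. A semimeasure $\nu$ *satisfies* a clause if $\nu(\tau)\ge a$ for some triple $(\tau,a,b)$ in it.

A *strategy above a string $v$* is a finite rooted tree with the following labels.

- Each inner node carries a clause whose strings all extend $v$. The node has one outgoing edge for each triple of the clause.
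- Each leaf carries a rational-valued semimeasure of finite support.

A *play* is a path from the root to a leaf. It *presents* the clauses at its inner nodes and *chooses* one triple from each. For positive rationals $A$ and $B$, we say that the strategy has

- *cost $A$* if, for every play, the semimeasure at its leaf takes the value $A$ on every prefix of $v$ and satisfies all presented clauses;
- *yield $B$* if, in every play, some of the chosen triples have pairwise incomparable strings and third coordinates summing to at least $B$.

Both properties are decidable.

The *run* of a strategy is the following computable process, starting at the root. At an inner node, enumerate $M$ from below until $M(\tau)>b$ is discovered for some triple $(\tau,a,b)$ of its clause. Then follow the corresponding edge.

Suppose the strategy is above $v$ and has yield $B\ge M(v)$. The run cannot reach a leaf, since that would give $M(v)>B$. So it stays forever at an inner node, whose clause we call *final*. Every triple of the final clause satisfies $M(\tau)\le b$. For such a strategy $S$, let $\operatorname{end}(S)$ be the longest string in the final clause. It extends $v$ and can be found using $\emptyset'$.

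**Lemma 1.** *Let $(S_j)$ be a partial computable sequence of strategies, with $S_j$ above $v_j$, of cost $A_j$ and yield $B_j$. Let $(z_j)$ be a computable sequence of positive rationals with $\sum_jz_jA_j<\infty$. For each $Z$ of PA degree there is $\gamma>0$ with the following property. Whenever $S_j$ is defined and $B_j\ge M(v_j)$, some triple $(\tau,a,b)$ of its final clause satisfies*
$$M(\tau)\le b\qquad\text{and}\qquad M^Z(\tau)\ge\gamma z_ja.$$

*Proof.* Consider the functions that assign to every strategy a play containing all nodes ever visited by its run. They form a nonempty, computably bounded $\Pi^0_1$ class, so $Z$ computes one of them.

When $S_j$ is defined, let $\nu_j$ be the semimeasure at the leaf of the assigned play. The sum $\sum_jz_j\nu_j$ over these $j$ is finite, and it is a semimeasure lower semicomputable in $Z$. Thus $M^Z\ge\gamma\sum_jz_j\nu_j$ for some $\gamma>0$. The assigned play presents the final clause, so $\nu_j$ satisfies that clause. ∎

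The next lemma is the source of the series test.

**Lemma 2.** *Let $r\ge1$ and $|v|<n_1<\dots<n_r$, with $n_{i+1}\ge n_i+2$. Let $A,p_1,\dots,p_r$ be positive rationals. One can effectively find a strategy above $v$, of cost $A$ and yield*
$$\tfrac12A(p_1+\dots+p_r),$$
*in which every triple has the form $(\tau,a,p_ia)$ with $|\tau|=n_i$ for some $i$.*

*Proof.* We use induction on $r$. Put $p=p_1$ and $q=p_2+\dots+p_r$, with $q=0$ if $r=1$. Let $u=v0\cdots0$ have length $n_1$.

If $q\le p$, present the single clause $\{(u,A,pA)\}$. Label the leaf with the semimeasure equal to $A$ on prefixes of $u$ and zero elsewhere. This works because $pA\ge(p+q)A/2$.

Suppose $q>p$, and put $\theta=p/q$. For $|w|<n_2$, let $S'(w,A')$ be the strategy above $w$ given by the induction hypothesis for $n_2,\dots,n_r$. It has cost $A'$ and yield $qA'/2$. Our strategy has two phases.

In the first phase, follow $S'(u0,\theta A)$, adding the triple $(u,A,pA)$ to every clause. The enlarged sets are clauses, since all the old strings extend $u$. The second phase depends on the outcome.

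*Case 1: the first phase ends without the added triple being chosen.* Continue with $S'(u1,A)$ and keep its leaf semimeasure. This semimeasure has value $A$ at $u$, so it also satisfies every clause of the first phase. The strings chosen in the two phases extend $u0$ and $u1$ respectively. The yields therefore add, giving
$$\tfrac12q\theta A+\tfrac12qA=\tfrac12(p+q)A.$$

*Case 2: the added triple is chosen.* Stop the first phase at once and continue with $S'(v1,(1-\theta)A)$. Let $\nu_1$ label any leaf of $S'(u0,\theta A)$ descending from the node at which we stopped. Let $\nu_2$ label the leaf reached in the second phase. Use $\nu_1+\nu_2$ as the new label. It satisfies all presented clauses and has value $A$ on the prefixes of $v$. Since $u$ is incomparable with $v1$, the added triple and the second phase together yield
$$pA+\tfrac12q(1-\theta)A=\tfrac12(p+q)A.\qquad∎$$

**Lemma 3.** *For every $F:\mathbb N\to\mathbb N$, string $v$ and positive rational $A$, there is a strategy above $v$, of cost $A$ and yield $1$, whose triples all have the form $(\tau,2^{-i},2^{-F(i)})$.*

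*Proof.* Choose $i$ with $a=2^{-i}\le A/2$, and put $N=2^{F(i)}$. Then choose $i'$ with $a'=2^{-i'}\le A/(2N)$, and put $N'=2^{F(i')}$.

Maintain a current string $w$, initially $v$, and present the clause
$$\{(w0,\,a,\,1/N),\ (w00,\,a',\,1/N')\}.$$
If the first triple is chosen, replace $w$ by $w1$. If the second is chosen, replace $w$ by $w01$. Repeat until there have been $N$ choices of the first kind or $N'$ of the second.

Each chosen string is incomparable with the next current string, and all later strings extend the latter. So the chosen strings are pairwise incomparable, and the strategy has yield $1$.

To define the leaf semimeasure, put weight $a$ on every prefix of the last current string. This satisfies each clause at which the second triple was chosen. For each of the at most $N$ other clauses, add weight $a'$ on every prefix of its string $w00$. The resulting semimeasure has a constant value, at most $a+Na'\le A$, on the prefixes of $v$. Raise this value to $A$. ∎

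### 3.2. Parts 1 and 2

Let $(R_e)$ list the c.e. sets of triples. Code pairs $(e,v)$ bijectively by numbers $j=\langle e,v\rangle$. Let $S_j$ be the first strategy found that is above $v$, has cost $4^{-j}$ and yield $1$, and uses only triples from $R_e$. This is a partial computable sequence. Call $e$ *rich* if $S_{\langle e,v\rangle}$ is defined for all $v$.

Let $\mathcal G$ consist of all $X$ such that, for every rich $e$ and every $k$, there is $v$ with $|v|\ge k$ and $\operatorname{end}(S_{\langle e,v\rangle})\subset X$. This is a countable intersection of dense open sets.

We can build a member of $\mathcal G$ computably in $\emptyset'$. At step $(e,k)$, properly extend the current string to a string $v$ of length at least $k$. If $S_{\langle e,v\rangle}$ is defined, extend further to its end.

Fix $X\in\mathcal G$ and $Z$ of PA degree. Apply Lemma 1 with $z_j=2^j$. For each rich $e$ and each $c$, we obtain triples $(\tau,a,b)\in R_e$, with $\tau\subset X$ arbitrarily long, such that
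$$M(\tau)\le b,\qquad M^Z(\tau)\ge2^ca.\tag{4}$$

For part 1, take the c.e. set
$$R_e=\{(\tau,a,b):b/a<2^{-h(|\tau|)}\}.$$
The series $\sum_n2^{-h(n)}$ diverges over the even numbers or over the odd numbers. So, given $v$ and $A$, we can choose $|v|<n_1<\dots<n_r$ of equal parity and rationals $0<p_i<2^{-h(n_i)}$ with $\sum_ip_i\ge2/A$. By Lemma 2, $e$ is rich. Now (4) gives $\delta^Z(\tau)>h(|\tau|)+c$, which proves part 1.

For part 2, we may assume that $F$ is nondecreasing. Let $R_e$ consist of all triples $(\tau,2^{-i},2^{-F(i)})$. By Lemma 3, $e$ is rich. With $c=0$, (4) gives $\mathrm{KA}^Z(\tau)\le i$ and $\mathrm{KA}(\tau)\ge F(i)$. This proves part 2.

### 3.3. Part 3

For $i\ge1$ and each string $v$ of length $N=2^i$, apply Lemma 2 with
$$r=\lceil N/i\rceil,\qquad n_l=N+2l,\qquad p_l=i^2/N,\qquad A=2^{-N}.$$
The resulting strategy $S_v$ has yield $(i/2)2^{-N}$. Give it the weight $z_v=i^{-2}$. The weighted costs sum to $\sum_ii^{-2}<\infty$, so Lemma 1 applies to this family.

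Fix a random $R$. We obtain $X$ by successive finite changes to $R$. At each step the current sequence $R'$ is random, so $M(R'{\restriction}n)=O(2^{-n})$. Choose $N=2^i$ larger than the length of the prefix fixed so far, and so large that $v=R'{\restriction}N$ satisfies $M(v)\le(i/2)2^{-N}$. Overwrite the beginning of $R'$ with $\operatorname{end}(S_v)$, and fix this prefix permanently.

The limit $X$ differs from $R$ only on the computable set of positions
$$\bigcup_i\big[\,2^i,\ 2^i+2\lceil2^i/i\rceil\,\big).$$
This set has $O(n/\log n)$ elements below $n$. Hence
$$K(X{\restriction}n)\ge K(R{\restriction}n)-O(n/\log n)\ge n-O(n/\log n).$$
The same bound holds for $\mathrm{KA}$, because $K(\sigma)\le \mathrm{KA}(\sigma)+K(|\sigma|)+O(1)$.

Let $Z$ have PA degree. At each step, Lemma 1 supplies $\tau\subset X$ with $2^i\le|\tau|\le3\cdot2^i$ and
$$\frac{M^Z(\tau)}{M(\tau)}\ge\frac{\gamma\, i^{-2}}{i^2/2^i}=\frac{\gamma\,2^i}{i^4}.$$
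Taking logarithms proves part 3. ∎

### 3.4. Proof of the series test

Assume statement 1 of the corollary. Then $K^Z\le K+O(1)\le h+O(1)$. Theorem A with $E=\{\sigma:|\sigma|\in L\}$ gives statement 2. Statement 2 implies statement 3 by the Kučera–Gács theorem and the randomness preservation basis theorem.

Now suppose the series diverges. Put $h'(n)=h(\ell(n))$ for $n\in L$, and $h'(n)=\infty$ otherwise. Then $h'$ is upper semicomputable and $\sum_n2^{-h'(n)}=\infty$. Let $f(\sigma)=\mathrm{KA}(\sigma)$ when $|\sigma|\in L$, and $f(\sigma)=0$ otherwise. Then $f\in\mathcal F_L$, and every sequence is strongly $f$-random. By Theorem B(1) applied to $h'$, inequality (2) fails for every $X\in\mathcal G$ and every $Z$ of PA degree. ∎

This $f$ is upper semicomputable. So propagation without loss holds for all lower semicomputable functions, but not for all upper semicomputable ones.

## 4. Proof of Theorem C

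The sets
$$A_d=\{\sigma:\mathrm{KA}(\sigma)<f(\sigma)-2d\}$$
are uniformly c.e. A sequence fails to be strongly $f$-random exactly when it has a prefix in every $A_d$.

**Lemma 4.** *Let $d\mapsto P_d$ be a partial computable function whose values are finite prefix-free sets $P_d\subseteq A_d$. An $f$-random sequence has a prefix in $P_d$ for only finitely many $d$.*

*Proof.* The function
$$\sigma\mapsto\sum_{d\,:\,\sigma\in P_d}2^{-d}M(\sigma)$$
is lower semicomputable. Its sum over all $\sigma$ is at most $2$, because each $P_d$ is prefix-free. By the coding theorem there is a constant $c$ such that, for all $d$ and $\sigma\in P_d$,
$$K(\sigma)\le \mathrm{KA}(\sigma)+d+c<f(\sigma)-d+c.$$
For large $d$, no prefix of a given $f$-random sequence satisfies this. ∎

**Part 1.** We compare the time at which a sequence enters a test with the enumeration of $\emptyset'$. This device is familiar from work on Turing complete random sequences; see [St, FN, DR].

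Suppose $X$ is $f$-random but not strongly $f$-random. Let $t(d)$ be the first stage at which a prefix of $X$ enters $A_d$. The function $t$ is total and computable from $X$.

If $d$ enters $\emptyset'$ at stage $s$, let $P_d$ be the set of prefix-minimal elements of the finite set $A_{d,s}$. If $s\ge t(d)$, then $X$ has a prefix in $P_d$. By Lemma 4, this happens for only finitely many $d$. Thus, for almost all $d$,
$$d\in\emptyset'\iff d\in\emptyset'_{t(d)}.$$
Hence $\emptyset'\le_TX$. The second assertion of part 1 now follows from Theorem A.

**Part 2.** Let $X$ be $f$-random. By part 1, we may assume $X\ge_T\emptyset'$.

Suppose that for every $d$ the cylinders of the strings in $A_d$ cover $2^\omega$. By compactness, we could compute finite prefix-free sets $P_d\subseteq A_d$ whose cylinders also cover $2^\omega$. This contradicts Lemma 4 applied to $X$.

So, for some $d$, the sequences with no prefix in $A_d$ form a nonempty $\Pi^0_1$ class. Its leftmost member is strongly $f$-random and is computable from $\emptyset'$, hence from $X$.

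**Part 3.** One inclusion is part 1. For the other, fix $S\ge_T\emptyset'$. We use the standard block construction of a sequence with complexity $sn+O(1)$, coding $S$ along the way. Put $D(\sigma)=K(\sigma)-s|\sigma|$.

The function
$$\sigma\mapsto\sum_{l\ge1}l^{-2}\sum_{|\beta|=l}m(\sigma\beta)$$
is lower semicomputable and has finite sum, so it is $O(m(\sigma))$. By averaging, for each $\sigma$, $l$ and bit $b$, some $\beta$ of length $l$ beginning with $b$ satisfies
$$K(\sigma\beta)\ge K(\sigma)+l-2\log l-O(1).$$
On the other hand,
$$K(\sigma b0^{l-1})\le K(\sigma)+2\log l+O(1).$$
The constants do not depend on $\sigma$, $l$ or $b$. Since $0<s<1$, we can fix $l$ so large that, for every $\sigma$ and $b$, some block of length $l$ beginning with $b$ does not decrease $D$, and some such block does not increase it.

Build $X$ from blocks of length $l$, the $i$th beginning with $S(i)$. If the current string has $D\ge0$, choose a block that does not increase $D$. Otherwise choose one that does not decrease it. Since $S$ computes $K$, we get $X\equiv_TS$. Appending at most $l$ bits changes $D$ by a bounded amount, so $|D(X{\restriction}n)|\le c$ for some integer $c$ and all $n$. In particular, $X$ is $f$-random.

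By [HHSY, Corollary 4.12], if $f$ is computable and the sets $H_n$ are uniformly c.e. with $\sum_n\sum_{\sigma\in H_n}2^{-f(\sigma)}<\infty$, then a strongly $f$-random sequence has a prefix in only finitely many $H_n$. Take
$$H_n=\{\sigma:|\sigma|=n,\ K(\sigma)\le sn+c\}.$$
The double sum is at most $2^c$, and $X$ has a prefix in every $H_n$. So $X$ is not strongly $f$-random. ∎

## 5. Proof of Theorem D

We reason in $\mathsf{WKL}_0$. The argument adapts the classical approximation of a minimum vertex cover by a greedy maximal matching.

Let $T$ be an infinite computable tree whose set of paths is $Q$. The usual construction of a universal oracle test gives a primitive recursive family of sets $U_i^\zeta\subseteq\{0,1\}^{|\zeta|}$, indexed by numbers $i$ and strings $\zeta$. Writing $[U]$ for the union of the cylinders of the strings in $U$, we have:

- $\mu([U_i^\zeta])\le2^{-i}$;
- $[U_i^\zeta]\subseteq[U_i^{\zeta'}]$ when $\zeta\subseteq\zeta'$;
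- $X$ is $Z$-random if, for some $i$, we have $X{\restriction}t\notin U_i^{Z{\restriction}t}$ for all $t$.

Call a pair $(\sigma_1,\sigma_2)$ of strings of the same length $t$ *$i$-bad* if, for every $\zeta\in T$ of length $t$, either $\sigma_1\in U_i^\zeta$ or $\sigma_2\in U_i^\zeta$. This property is decidable.

Go through the $i$-bad pairs in order of length, and lexicographically within each length. *Select* a pair if, for both $k=1,2$, its $k$th coordinate extends no $k$th coordinate of a previously selected pair. The selected first coordinates are then pairwise incomparable, as are the selected second coordinates. Let $J_i$ be the set of all coordinates of selected pairs. By construction, every $i$-bad pair has a coordinate extending a member of $J_i$.

Fix $t$, and choose $\zeta\in T$ of length $t$. Every selected pair of length at most $t$ has a coordinate whose cylinder lies inside $[U_i^\zeta]$. The cylinders in each coordinate are disjoint. Summing over these pairs therefore gives
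$$\sum2^{-|\sigma_1|}\le2\cdot2^{-i}.$$
As $t$ is arbitrary, $\mu([J_i])\le4\cdot2^{-i}$. Thus the sets
$$G_k=\bigcup_{i\ge k+3}[J_i]$$
form a nested Martin-Löf test. The construction and the estimate use only primitive recursion and finite counting, so they are available in $\mathsf{RCA}_0$.

Since $X_1$ and $X_2$ both pass this nested test, there is an $i$ such that neither belongs to $[J_i]$. Then no pair $(X_1{\restriction}t,X_2{\restriction}t)$ is $i$-bad. Consequently the set
$$T'=\{\zeta\in T:\ X_1{\restriction}|\zeta|\notin U_i^\zeta\ \text{ and }\ X_2{\restriction}|\zeta|\notin U_i^\zeta\}$$
contains a string of every length. It exists by $\Delta^0_1$ comprehension, and it is a tree by the monotonicity of $U_i^\zeta$. Weak König's lemma gives a path $Z$ through $T'$. Then $Z\in Q$, and both $X_1$ and $X_2$ are $Z$-random. ∎
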